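# Edges and corners of convex projective surfaces for arbitrary holomorphic cubic differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie's theorem reads the edges and corners at an end of a convex projective surface from the pole of a meromorphic cubic differential. We remove the meromorphic hypothesis. For any holomorphic cubic differential on any Riemann surface, we determine all edges and corners of the convex domain, and their incidences, by a necessary and sufficient condition on the flat metric. We then find the end determined by an essential singularity of exponential type. We also show that entire differentials of arbitrarily slow transcendental growth can give strictly convex domains with $C^1$ boundary.

## 1. Introduction

### Previous results

Let $\Sigma$ be a Riemann surface with a holomorphic cubic differential $b$, where $b\not\equiv0$ unless $\Sigma$ is hyperbolic. There is a unique complete conformal metric $g$ with curvature
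$$K=-1+2|b|_g^2 .$$
This follows from work of Wan, Au–Wan and Li; see [N2, Theorem 1.1] and [LM]. By the theorems of Cheng–Yau and Wang, $(g,b)$ determines a hyperbolic affine sphere, which identifies the universal cover $X$ of $\Sigma$ with a properly convex domain $\Omega\subset\mathbb{RP}^2$. Every convex projective structure arises this way. The problem, as formulated in [N2, §1.2], is to read the geometry of $\Omega$ from $b$.

Labourie [La] and Loftin [Lo1] treated closed surfaces. The main theorem of Nie [N1], extending [Lo2, BH1, DW], treats meromorphic differentials:

| singularity of $b$ | end of the projective surface |
|---|---|
| removable, or pole of order $\le2$ | cusp |
| pole of order $3$ | one edge or two edges, according to the residue |
| pole of order $n+3\ge4$ | twisted $n$-gon |

The strongest version I know is [N2, Theorems 1.3 and 1.4]. It allows surfaces of infinite type, and shows that the negative trajectories tending to a pole parametrize the edges isometrically. At a third order pole, this parametrization is proved when the trajectories meet the closed flat geodesics at an angle greater than $\arcsin(\sqrt3/4)$. In a different direction, Benoist and Hulin [BH2] showed that bounded differentials on the disc correspond to Gromov hyperbolic domains, which have no edges or corners.

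### New results

An *edge* of $\Omega$ is a maximal nondegenerate segment in $\partial\Omega$. A *corner* is a boundary point with more than one supporting line.

Give $X^\circ=X\setminus\{b=0\}$ the flat metric $|b/2|^{2/3}$. A *positive* or *negative ray* is a unit speed geodesic $\gamma:[0,\infty)\to X^\circ$ with $b(\gamma')=2$ or $b(\gamma')=-2$, respectively. Rays with a common tail are identified. Two rays are *parallel at distance $d\ge0$* if they have tails forming the two long sides of an isometrically immersed half-strip $[0,\infty)\times[0,d]$ in $X^\circ$.

Let $\rho(t)\in(0,\infty]$ be the distance for which the geodesic perpendicular to $\gamma$ at $\gamma(t)$ exists in $X^\circ$ in both directions. Put $\rho_k=\inf_{k\le t\le k+1}\rho(t)$. Call $\gamma$ **summable** if
$$\sum_{k\ge0}e^{-2\sqrt3\,\rho_k}<\infty .$$
This condition involves only $b$, and not the solution $g$.

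**Theorem A.** *Let $(\Sigma,b)$ be any pair as above.*

1. *A negative ray converges to an interior point of an edge if and only if it is summable. Every interior point of every edge is the limit of exactly one negative ray. Two summable negative rays end on the same edge if and only if they are parallel. If their distance is $d$, the cross-ratio of their limits with the endpoints of the edge is $e^{\pm2\sqrt3d}$.*
2. *Every summable positive ray converges to a corner. This induces a bijection from parallel classes of summable positive rays to corners.*
3. *A corner is an endpoint of an edge if and only if two rays from the corresponding classes are the sides of an isometrically immersed Euclidean sector of angle $\pi/3$ in $X^\circ$.*

*In particular, $\Omega$ is strictly convex if and only if no negative ray is summable, and $\partial\Omega$ is $C^1$ if and only if no positive ray is summable.*

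The edges and corners in Nie's table are the special case in which $\rho$ grows linearly. At a pole of order $n+3\ge4$ there are $n$ classes of each sign, separated by sectors, and they give the twisted $n$-gon. A neighbourhood of a third order pole lifts to a half-plane. Its inward positive and negative directions have signs $(+,-,+)$, $(-,+,-)$, or one of each, according as the real part of the residue is positive, negative or zero. All these rays are summable, so the angle restriction in [N2] is unnecessary.

The actual threshold is logarithmic. For $a>0$, take $b=-2\,dw^3$ on $\{w=x+iy:x>1,\ |y|<a\log x\}$. The only rays are horizontal and negative, with $\rho_k=a\log k+O(1)$. So $\partial\Omega$ is $C^1$. It is strictly convex if $a\le1/(2\sqrt3)$, and has exactly one edge otherwise.

The next theorem adds a row to the table. For a puncture $p$, consider the developing map on the universal cover of a punctured disc about $p$. Let $\partial_p\Omega$ be its set of limit values as the point tends to $p$ with bounded argument.

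**Theorem B.** *Suppose $b=e^hb_0$ near $p$, where $b_0\not\equiv0$ is meromorphic at $p$ and $h$ has a pole of order $m\ge1$. Then $\partial_p\Omega$ is the union of points $q_j$ and bi-infinite chains of edges $\Gamma_j$, $j\in\mathbb Z$, where $\Gamma_j$ runs from $q_{j-1}$ to $q_j$. The holonomy around $p$ shifts $j$ by $m$. The chains are pairwise disjoint, except that $\Gamma_{j+m}=\Gamma_j$ when $\Sigma=\mathbb C$.*

*In particular, for polynomials $P\ne0$ and $Q$ with $\deg Q\ge1$, the domain of $Pe^Qdz^3$ is an infinite polygon whose vertices have exactly $\deg Q$ accumulation points.*

No growth condition weaker than polynomial growth forces even one edge or corner.

**Theorem C.** *Let $M:[0,\infty)\to[1,\infty)$ satisfy $M(t)/t^n\to\infty$ for every $n$. There is an entire function $\beta\not\equiv0$ with $|\beta(z)|\le M(|z|)$ such that the domain of $(\mathbb C,\beta\,dz^3)$ is strictly convex with $C^1$ boundary.*

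Theorems B and C have analogues for harmonic maps to the hyperbolic plane, in the work of Au–Tam–Wan [ATW] and Collin–Rosenberg [CR] respectively. The use of negative rays comes from [N1, N2]. Renormalizing the domain and comparing with the Ţiţeica surface come from [BH1, DW, N1]. The main new steps are the two-sided estimate in Proposition 3.1 and the monotone quantity in Lemma 5.1.

## 2. Preliminaries

Identify $X$ with $\Omega$. Let $\mathcal C\subset\mathbb R^3$ be the closed cone over $\overline\Omega$, and let $f:\Omega\to\mathcal C$ be the radial parametrization of the affine sphere. We use the following known facts.

* **(F1)** The map $f$ is proper, and $-1\le K\le0$ ([Lo3], [N2, Theorem 1.1]).
* **(F2)** If $\Omega_n\to\Omega$ in the Hausdorff topology, then $f_n\to f$ in $C^\infty_{\rm loc}$ ([BH1, Corollary 3.3], [DW, Theorem 4.4]). By Benzécri's compactness theorem, it follows that $|dK|_g$ is bounded by a universal constant and that $g$ is bi-Lipschitz to the Hilbert metric; see [BH1].
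* **(F3)** The conormal $f^*$, defined by $f^*(f)=1$ and $f^*(df)=0$, is the affine sphere over the dual domain $\Omega^*$. It has the same metric $g$ and cubic differential $-b$ [Lo3].

Reversing the orientation of $X$ replaces $b$ by $\bar b$ and changes neither $f$ nor the rays. We write $\mu=2\sqrt3$, and use $C,c$ for positive constants.

A *natural coordinate* is a local coordinate $w=x+iy$ with $b=-2\,dw^3$. Write $g=2e^u|dw|^2$. Then $K=e^{-3u}-1$, so $u\ge0$ is a well defined function on $X^\circ$. Wang's equation and the structure equations are
$$\Delta u=4e^u-4e^{-2u},\qquad f_{ww}=u_wf_w-e^{-u}f_{\bar w},\qquad f_{w\bar w}=e^uf. \tag{2.1}$$
Elementary calculus gives
$$\Delta u\ge\max(2u^2,\ 12u-6u^2),\qquad\text{and}\qquad \Delta u\le12u\ \text{ where }u\le1. \tag{2.2}$$

Let $r(z)$ be the supremum of the $R$ such that every flat geodesic from $z$ exists for length $R$. The exponential map immerses the disc of radius $r(z)$ isometrically, and $r$ is $1$-Lipschitz for the flat metric.

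**Lemma 2.1.** *With a universal constant $C$:*

*(a) $u\le12/r^2$;*

*(b) $|\nabla u|\le Cu$ where $u\le1$;*

*(c) $u\ge e^{-Cr}$.*

*Proof.* (a) On a disc of radius $R<r$, the function $v=12R^2/(R^2-|w|^2)^2$ satisfies $\Delta v\le2v^2$ and blows up at the boundary. The maximum principle gives $u(0)\le12/R^2$.

(b) By (F2), $|\nabla u|$ is bounded on $\{u\le2\}$. This set is closed in $X$, and $g$ is comparable to the flat metric on it. Since $g$ is complete, a flat geodesic can be continued as long as it stays in this set. So every point with $u\le1$ is the centre of a flat disc of definite radius on which $u\le2$. There $\Delta u=Vu$ with $V$ bounded. Harnack's inequality and the interior gradient estimate give (b).

(c) If $u(z)\le e^{-CR}$, then by (b) every flat geodesic from $z$ stays in $\{u\le1\}$, and therefore exists, for length $R$. ∎

### The frame

Let $(\lambda_1,\lambda_2,\lambda_3)=(e^{-i\pi/3},e^{i\pi/3},-1)$ and $\ell_j(w)=2\operatorname{Re}(\lambda_jw)$. Thus
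$$\ell_1=x+\sqrt3y,\qquad \ell_2=x-\sqrt3y,\qquad \ell_3=-2x.$$
Put $L=\operatorname{diag}(\ell_1,\ell_2,\ell_3)$ and $\psi=e^{-u/2}f_w$. Let $F$ be the invertible real matrix with columns
$$E_j=\tfrac13(f+\bar\lambda_j\psi+\lambda_j\bar\psi).$$
Then $f=\sum E_j$, $\psi=\sum\lambda_jE_j$, and $f^*=\frac13(1,1,1)F^{-1}$.

**Lemma 2.2.** *Where $u\le1$, we have $F^{-1}dF=L(dw)+N$ with $\|N\|\le Cu\,|dw|$. Moreover, for $\{i,j,k\}=\{1,2,3\}$,*
$$N_{ij}+N_{ji}=-(u+O(u^2))\,\ell_k(dw). \tag{2.3}$$

*Proof.* By (2.1), $\partial_w\psi=\frac12u_w\psi-e^{-u}\bar\psi$ and $\partial_w\bar\psi=-\frac12u_w\bar\psi+e^{u/2}f$. Hence
$$3(F^{-1}F_w)_{ij}=e^{u/2}(\lambda_i+\lambda_j)-e^{-u}\bar\lambda_i\bar\lambda_j+\tfrac12u_w(\lambda_i\bar\lambda_j-\bar\lambda_i\lambda_j).$$
For $i=j$ this is $(2e^{u/2}+e^{-u})\lambda_j$. For $i\ne j$ the first two terms sum to $-(e^{u/2}-e^{-u})\lambda_k$. The last term is antisymmetric in $i,j$, and is $O(u)$ by Lemma 2.1(b). ∎

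In particular, locally uniformly in $w'$,
$$F(w)^{-1}F(w+w')\to e^{L(w')}\qquad\text{as } r(w)\to\infty. \tag{2.4}$$

**Lemma 2.3.** *Let $w(t)$ be a piecewise linear unit speed path in a natural coordinate, with $w(0)=0$. Suppose that $u\le1$ along it, that $I=\int u\,dt<\infty$, and that for a fixed $i$ we have $\ell_i(w')\ge\ell_j(w')$ for all $j$. Then $P=e^{-\ell_i(w)}F(0)^{-1}F(w)$ satisfies $\|P\|\le e^{CI}$, and its columns satisfy*
$$\big|P_j'+(\ell_i-\ell_j)(w')\,P_j\big|\le Ce^{CI}u. \tag{2.5}$$
*Suppose further that the path is a half-line. If $\ell_j(w')<\ell_i(w')$, then $P_j\to0$. Otherwise $P_j$ converges to a vector within $CIe^{CI}$ of the $j$-th standard basis vector.*

*Proof.* We have $P'=P(D+N(w'))$, where $D=L(w')-\ell_i(w')\mathrm{Id}$ is diagonal with nonpositive entries. So a row solution $\varrho$ satisfies $|\varrho|'\le Cu|\varrho|$. This bounds $P$, and (2.5) follows. Integrating (2.5) gives the last assertions. ∎

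## 3. Summability and curvature

**Proposition 3.1.** *A ray $\gamma$ is summable if and only if $\int_0^\infty u(\gamma(t))\,dt<\infty$. In that case $r(\gamma(t))\to\infty$.*

*Proof.* Either condition implies that $\rho_k\to\infty$, which is equivalent to $r(\gamma(t))\to\infty$. This is clear for summability. If the integral is finite, then $\min(u,1)$ is Lipschitz and integrable along $\gamma$, so it tends to $0$, and Lemma 2.1(c) applies. We therefore assume $\rho_k\to\infty$.

Set $\rho_k=0$ for $k<0$. Let $U$ be the open set of points $x+iy$ such that $|y|<\rho_k$ whenever $x\in[k,k+1]$. Fermi coordinates along $\gamma$ give an isometric immersion $U\to X^\circ$, by which we pull back $u$ and $r$.

Let $G(w)=K_0(\mu|w|)/2\pi$ be the Green function of $12-\Delta$ on $\mathbb C$. It is positive, radially decreasing and exponentially decaying, and
$$\int_{\mathbb R}G(x+iy)\,dx=\frac{e^{-\mu|y|}}{2\mu}. \tag{3.1}$$

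*Summability implies integrability.* Let $U'=\{w:\operatorname{dist}(w,\mathbb C\setminus U)>5\}$. On $\overline{U'}$ we have $u\le\frac12$. So $v=u+u^2$ satisfies $v\le1$ and
$$\Delta v\ge(1+2u)(12u-6u^2)\ge12v.$$
(A similar quadratic correction is used in [DW].)

Put $Z=\{x\ge0\}\setminus U'$ and $B=G*1_Z$. Then $B$ is bounded and continuous, and $\Delta B=12B$ on $U'$. Each point of $\partial U'$ is at distance $5$ from some $w'\in\partial U$, and $Z$ contains the right half of the disc of radius $5$ about $w'$. Hence $B\ge c$ on $\partial U'$.

The maximum principle gives $v\le B/c$ on $U'$. It applies on this unbounded set because we may subtract $\varepsilon(\cosh x+\cosh y)$ and let $\varepsilon\to0$. Now
$$Z\subset\{0\le x\le5\}\cup\bigcup_{k\ge0}\{k-5\le x\le k+6,\ |y|\ge\rho_k-5\}.$$
By (3.1), $\int_{\mathbb R}B(x)\,dx\le C+C\sum_{k\ge0}e^{-\mu\rho_k}$. The positive real axis eventually lies in $U'$, so $u$ is integrable along it.

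*Integrability implies summability.* Call $k\ge-1$ *exposed* if $\rho_k\le\rho_j+|j-k|$ for all $j\in\mathbb Z$. Given $k\ge0$, an index $j$ minimizing $\rho_j+|j-k|$ is exposed, and $\rho_k\ge\rho_j+|j-k|$. Summing geometric series gives
$$\sum_{k\ge0}e^{-\mu\rho_k}\le C\sum_{k\text{ exposed}}e^{-\mu\rho_k}.$$
We may discard the finitely many exposed $k$ with $\rho_k<5$.

Fix one of the remaining exposed $k$; note that $\rho_k$ is finite. Some perpendicular based in $[k,k+1]$ ends before length $\rho_k+1$. Suppose this happens on the upper side; otherwise reflect the following construction. Put
$$y_k=\rho_k-4,\qquad a_k=k+\tfrac12+iy_k.$$
Then $r(a_k)\le6$, since a larger flat disc about $a_k$ would prolong that perpendicular. Define $s_k$ to be the positive part of
$$G(w-a_k)-G(w-a_k-1-i)-G(w-a_k+1-i)-G(w-\bar a_k+2i).$$
It can be positive only where $a_k$ is the nearest of the four poles. So it is supported in the triangle
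$$T_k=\{-1\le y\le y_k+1-|x-k-\tfrac12|\}.$$
This triangle lies in $U$. Indeed, if $x+iy\in T_k$ and $x\in[j,j+1]$, then
$$\rho_j\ge\rho_k-|x-k-\tfrac12|-\tfrac12\ge y+\tfrac52>|y|.$$
Also, by (3.1),
$$\int_{\mathbb R}s_k(x)\,dx\ge\frac{e^{-\mu y_k}}{2\mu}\,(1-2e^{-\mu}-e^{-2\mu})\ge c\,e^{-\mu\rho_k}. \tag{3.2}$$

Let $D_k\subset T_k$ be the open disc of radius $\frac12$ about $a_k$. By Lemma 2.1(c), $u\ge c_0$ on $\overline{D_k}$ for a universal $c_0\in(0,1)$.

Take any finite set of these indices. Their points $a_k$ are $1$-separated in $x$, so $\sum s_k$ is universally bounded outside $\bigcup D_k$. Choose a universal $c_1>0$ such that $s=c_1\sum s_k\le c_0$ there.

We claim that $u\ge s$ on the compact set $\bigcup T_k\setminus\bigcup D_k$. Otherwise $u-s$ has a negative minimum at some $w_0$. This point is interior, because $s(w_0)>0$ and $w_0\notin\bigcup\overline{D_k}$. Let $\tilde s\le s$ be the sum of those terms of $s$ that are positive at $w_0$. Then $u-\tilde s$ also has a local minimum at $w_0$, and $\Delta\tilde s=12\tilde s$ nearby. Since $u(w_0)<1$, (2.2) gives
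$$0\le\Delta(u-\tilde s)(w_0)\le12(u-\tilde s)(w_0)<0,$$
a contradiction.

The discs $D_k$ miss the real axis. So (3.2) gives $\sum e^{-\mu\rho_k}\le C\int_0^\infty u(x)\,dx$ for every such finite set of indices. ∎

Since $r\to\infty$ along a summable ray, Fermi coordinates are defined on half-strips of arbitrarily large width about its tails. By Lemma 2.1(b), every ray parallel to a summable ray is summable.

## 4. From rays to edges

Let $\gamma$ be a summable negative ray, and take the natural coordinate with $\gamma(t)=t$. Apply Lemma 2.3 to a tail on which $I$ is small. It gives
$$e^{-x}F(x)\to(v_1,v_2,0)$$
with $v_1,v_2$ linearly independent. By (2.4), locally uniformly in $y$,
$$e^{-x}f(x+iy)\to e^{\sqrt3y}v_1+e^{-\sqrt3y}v_2\qquad(x\to\infty). \tag{4.1}$$
As $|f|\to\infty$, these limits represent points of $\partial\Omega$. They fill an open segment. Thus $\gamma$ and all its parallels converge to interior points of one edge.

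## 5. From edges to rays

Choose a basis $e_1,e_2,e_3$ of $\mathbb R^3$, scaled so that the affine sphere in the positive octant is $x_1x_2x_3=1$. This is the Ţiţeica surface $f_0(w)=(e^{\ell_1},e^{\ell_2},e^{\ell_3})$. For it, $w$ is a natural coordinate, $u=0$, and $F=e^{L(w)}$. Put $\tau=[f_0]$, and let
$$S=\{0\le\arg w\le\pi/3\}=\{\ell_1\ge\ell_2\ge\ell_3\}.$$

Let $Y$ be either $[0,\infty)$ or $S$, and assume:

**(∗)** $e^{-L(w)}\mathcal C$ converges to the closed positive octant as $w\to\infty$ in $Y$.

The same then holds as $w\to\infty$ within any fixed distance of $Y$. By (F2), the maps $w'\mapsto e^{-L(w)}f(\tau(w+w'))$ converge to $f_0$ in $C^\infty_{\rm loc}$.

Orient $X$ so that $\tau$ preserves orientation. Far out in a fixed-distance neighbourhood of $Y$, integrate the cube root of $-\tau^*b/2$ nearest to $dw$. This gives a natural coordinate $W$, which we regard as a function of $w$. With the frame $F$ of that coordinate,
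$$u\circ\tau\to0,\qquad dW-dw\to0,\qquad e^{-L(w)}F(\tau(w))\to\mathrm{Id}. \tag{5.1}$$

**Lemma 5.1.** *Assume (∗). Let $\nu=1$ and $(i,j)=(1,2)$; or, if $Y=S$, let $\nu=e^{\sqrt{-1}\pi/3}$ and $(i,j)=(2,3)$. Then $u(\tau(t\nu))$ is integrable as $t\to\infty$, and $(\ell_i-\ell_j)(W(t\nu))$ converges.*

*Proof.* Let $k$ be the third index. Along this half-line $\ell_i=\ell_j$, and $\ell_k(\nu)=\pm2$. By (5.1), rows $i$ and $j$ of $F$ are the same scalar multiple of rows $i$ and $j$ of $\mathrm{Id}+o(1)$.

We have $F'=F(L(W')+N)$, with $N$ evaluated on the tangent vector. The diagonal term cancels when we differentiate the ratio of two entries in one column:
$$\Big(\frac{F_{ji}}{F_{ii}}\Big)'=\frac{F_{ii}(FN)_{ji}-F_{ji}(FN)_{ii}}{F_{ii}^2}=N_{ji}+o(1)\,u.$$
Adding the same identity with $i$ and $j$ exchanged, and using (2.3), we get
$$\Big(\frac{F_{ji}}{F_{ii}}+\frac{F_{ij}}{F_{jj}}\Big)'=(-\ell_k(\nu)+o(1))\,u.$$
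The function being differentiated tends to $0$, and $u\ge0$. Hence $u$ is integrable.

Similarly,
$$\big(\log(F_{ii}/F_{jj})\big)'=(\ell_i-\ell_j)(W')+O(u).$$
Since $\log(F_{ii}/F_{jj})\to0$, the second assertion follows. ∎

Add a constant to $W$ so that the limit in the lemma is $0$; if $Y=S$, do this for both sides at once. Since $dW-dw\to0$, we have $(\ell_i-\ell_j)(W-w)\to0$ uniformly in each half-strip in direction $\nu$.

By the implicit function theorem, each line $\{\ell_i-\ell_j=A\}$ is therefore asymptotic to a level curve $\{(\ell_i-\ell_j)\circ W=A\}$. The image of this curve under $\tau$ is a ray. It is negative for $\nu=1$ and positive for the other side of $S$. It is summable by Lemma 5.1, Lemma 2.1(b) and Proposition 3.1. Any two of these rays with the same $\nu$ are parallel, at the distance between the corresponding lines.

**Proof of Theorem A(1).** Given an edge, let $e_1,e_2\in\mathcal C$ represent its endpoints, and take $e_3$ in the interior of $\mathcal C$. Then $x_3\ge0$ on $\mathcal C$, and $\mathcal C\cap\{x_3=0\}$ is the cone on $e_1,e_2$.

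We check (∗) for $Y=[0,\infty)$. The cone $e^{-L(t)}\mathcal C$ contains the octant. It consists of the vectors with $(x_1,x_2,e^{-3t}x_3)\in\mathcal C$. So every limit vector has $x_3\ge0$ and $(x_1,x_2,0)\in\mathcal C$, and lies in the octant.

For each $y_0\in\mathbb R$ we thus obtain a summable negative ray $\{\operatorname{Im}W=y_0\}$ converging to
$$[e^{\sqrt3y_0}:e^{-\sqrt3y_0}:0].$$
These points exhaust the interior of the edge, and have the asserted cross-ratios.

Conversely, suppose a negative ray converges to this point. Its preimage under $\tau$ has $x\to\infty$ and $y\to y_0$. Along it, $W$ is affine in time with derivative a cube root of unity, and $\operatorname{Im}W\to y_0$. The derivative must be $1$, so $\operatorname{Im}W\equiv y_0$. The ray is therefore the one just constructed. Together with Section 4, this proves (1). ∎

The proof also shows that
$$u\to0\quad\text{at every interior point of an edge.} \tag{5.2}$$

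## 6. Corners and incidence

**Proof of Theorem A(2).** Positive rays for $b$ are negative rays for $-b$. By (F3) and part (1), their summable parallel classes correspond bijectively to the edges of $\Omega^*$. These edges are exactly the pencils of supporting lines at the corners of $\Omega$.

It remains to see that a summable positive ray converges to the corresponding corner. Use Fermi coordinates $x+iy$ along it. By (4.1) for $f^*$, the covectors $e^{-x}f^*(x+iy)$ converge to nonzero covectors representing the interior of the pencil. For fixed $y$, the number $f^*(x+iy)(f(x))$ is bounded by (2.4), while $|f|$ is bounded below. So every limit point of $[f(x)]$ lies on all these lines, and is the corner. ∎

**Lemma 6.1.** *Suppose a sector of angle $\pi/3$ is isometrically immersed in $X^\circ$, and its sides are summable rays. Then the positive side converges to an endpoint of the edge determined by the negative side. Points tending to infinity within bounded distance of the sector accumulate only on that closed edge.*

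*Proof.* After a possible change of orientation, the sector is $S$ in a natural coordinate. Replace it by a translate lying inside it, so that
$$r(w)\ge5+\operatorname{dist}(w,\partial S).$$
Since $r$ is $1$-Lipschitz and tends to infinity along the sides, $r(w)\to\infty$ as $w\to\infty$ in $S$.

Every point of $S$ is reached from $0$ by following a side and then moving parallel to the bisector. By Proposition 3.1 and Lemma 2.1(a), $\int u$ is uniformly bounded along these paths. Lemma 2.3 with $i=1$ shows that $P=e^{-\ell_1}F$ is bounded on $S$. Hence $|dP_1|\le Cu\,|dw|$.

The integral of $u$ over $S\cap\{|w|=t\}$ tends to $0$, by Lemma 2.1(a) and dominated convergence. So $P_1\to v_1$ throughout $S$, with $v_1$ as in (4.1). By the proof of part (1), $[v_1]$ is an endpoint of the edge.

Along the positive side, $P_2,P_3\to0$ by Lemma 2.3. By (2.4), $P\to(v_1,0,0)$ within bounded distance of that side as well. The same holds when $\operatorname{dist}(w,\partial S)\to\infty$: integrate (2.5) along the second leg of the path, on which $u=O((1+t)^{-2})$ uniformly. In all these cases $[f]\to[v_1]$. The remaining points are within bounded distance of the negative side, where (4.1) applies. ∎

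**Proof of Theorem A(3).** Lemma 6.1 gives one direction. For the other, let $[e_1]$ be a corner that is an endpoint of an edge, and let $[e_2]$ be the other endpoint. Choose $e_3$ so that the tangent cone of $\Omega$ at $[e_1]$ is $\{x_2,x_3\ge0\}$.

We check (∗) for $Y=S$. Note that $\ell_1-\ell_3\to\infty$ as $w\to\infty$ in $S$. Let $\delta>0$.

* For some $t>0$, the vector $e_1+t(\delta e_2+e_3)$ lies in $\mathcal C$. Its image under $e^{-L}$ is proportional to $(e^{\ell_3-\ell_1}/t,\ \delta e^{\ell_3-\ell_2},\ 1)$, which is within $\delta+o(1)$ of $e_3$.
* The form $x_1+\delta x_2$ is positive on the nonzero vectors of $\mathcal C\cap\{x_3=0\}$. By compactness, $x_1+\delta x_2+Ax_3\ge0$ on $\mathcal C$ for some $A>0$. So on $e^{-L}\mathcal C$ we have $x_2,x_3\ge0$ and $x_1\ge-\delta x_2-Ae^{\ell_3-\ell_1}x_3$.

Also $e_1,e_2\in e^{-L}\mathcal C$. As $\delta$ is arbitrary, (∗) follows.

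Choose a translate $S'\subset S$ on which $\|dW-dw\|\le1/10$. Since $S'$ is convex, $W$ is bi-Lipschitz on it. So $W(S')$ is closed, with boundary $W(\partial S')$.

By Lemma 5.1, $(\ell_1-\ell_2)\circ W$ is bounded on one side of $S'$, and $(\ell_2-\ell_3)\circ W$ is bounded on the other. Both tend to $+\infty$ along the bisector. For large $A$, the sector
$$S_A=\{\ell_1-\ell_2\ge A,\ \ell_2-\ell_3\ge A\}$$
therefore meets $W(S')$ and misses its boundary. Hence $S_A\subset W(S')$.

The map $\tau\circ W^{-1}$ immerses $S_A$ isometrically. Its sides are among the summable rays constructed after Lemma 5.1. One converges to an interior point of the given edge, and the other to $[e_1]$. ∎

## 7. Proof of Theorem B

### Step 1: charts and chains

Choose a coordinate $z$ with $p=\infty$ and $h=3z^m$. On the universal cover of the punctured disc put $\eta=z^m$, with $\arg\eta\in\mathbb R$. Then
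$$(b/2)^{1/3}=a(\eta)e^\eta\,d\eta,\qquad a(\eta)=a_0\eta^\sigma(1+o(1)),$$
for some $a_0\ne0$ and $\sigma\in\mathbb R$.

Let $\zeta_j$ be the primitive of this form that tends to $0$ along $\arg\eta=(2j+1)\pi$. For $|\arg\eta-(2j+1)\pi|\le4\pi/3$, we have
$$\zeta_j=a(\eta)e^\eta(1+o(1)).$$
To see this, integrate from $\eta$ to infinity along the half-line in the nearer of the two directions $(2j+1)\pi\pm5\pi/12$. This half-line stays at distance at least $|\eta|\sin(\pi/12)$ from $0$, and dominated convergence applies. Thus
$$\xi_j:=\log\zeta_j=\eta+\sigma\log\eta+\log a_0+o(1).$$
By Rouché's theorem, for large $R$ the function $\xi_j$ has a holomorphic inverse on
$$\{|\xi|\ge R,\ -\pi/4\le\arg\xi-2\pi j\le9\pi/4\}.$$
In this chart $b=2(de^\xi)^3$. On overlaps, $\zeta_j-\zeta_{j-1}$ is constant and $\xi_j-\xi_{j-1}\to0$.

Near $\arg\eta=2\pi j$, consider the curves
$$\operatorname{Im}\xi_j=k\pi/3,\qquad \operatorname{Re}\xi_j\to+\infty\qquad(k\in\mathbb Z).$$
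They are positive rays for even $k$ and negative rays for odd $k$. They are summable because $r$ grows linearly along them. Consecutive ones bound a sector of angle $\pi/3$ with a bounded part removed, and this contains a full sector with parallel sides. Using $\xi_{j-1}$ instead of $\xi_j$ gives the same parallel classes.

A ray parallel to one of these has the same limits of $\arg\eta$ and $\operatorname{Im}\xi_j$. The cover of the punctured disc embeds in $X$ unless $\Sigma=\mathbb C$. So distinct pairs $(j,k)$ give distinct parallel classes, provided that $j$ is restricted to $0\le j<m$ when $\Sigma=\mathbb C$.

Theorem A now gives the disjoint bi-infinite chains $\Gamma_j$. The deck transformation adds $2\pi m$ to $\arg\eta$ and takes $\zeta_j$ to $\zeta_{j+m}$ up to a cube root of unity. So it takes $\Gamma_j$ to $\Gamma_{j+m}$.

Fix $j$. Let $q^+$ be the limit of $\Gamma_j$ as $k\to+\infty$, and let $q^-$ be the limit of $\Gamma_{j+1}$ as $k\to-\infty$. Both are limits of corners, hence extreme points of $\overline\Omega$. Write $\xi=\xi_j$ and $\zeta=e^\xi$. We work in $2\pi j\le\arg\xi\le2\pi(j+1)$, regarded as $\{|\xi|\ge R\}$ slit along the positive real axis.

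### Step 2: the right part of the chart

We show that $[f(\xi)]\to q^\pm$ as $\operatorname{Im}\xi\to\pm\infty$ with $\operatorname{Re}\xi\ge-2R$. We treat the upper sign; the other is identical. Note that $r\ge|\zeta|$ when $\operatorname{Im}\xi>R+\pi/2$.

Let $V_n$ be the corner given by $\operatorname{Im}\xi=2\pi n/3$. For large $n$, take a point $\xi_0$ on this line with $\operatorname{Re}\xi_0\ge A$. The three positive rays from $\xi_0$ are
$$\zeta=e^{\xi_0}(1+te^{2\pi il/3}),\qquad t\ge0,\quad l=-1,0,1,$$
and they converge to $V_{n+l}$. Along them $|\zeta|\ge|e^{\xi_0}|(1+t)/2$. So the integral of $u$ with respect to flat arc length is at most $48e^{-A}$.

Fix $A$ large. By Lemma 2.3, the three limits are represented by vectors of $\mathcal C$ whose coordinates in the frame $F(\xi_0)$ are close to the three standard basis vectors. Since $f(\xi_0)$ has coordinates $(1,1,1)$, the point $[f(\xi_0)]$ lies in the convex hull of $V_{n-1},V_n,V_{n+1}$. Thus the half-lines $\{\operatorname{Im}\xi=2\pi n/3,\ \operatorname{Re}\xi\ge A\}$ converge uniformly to $q^+$.

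For $-2R\le\operatorname{Re}\xi\le A$ and $\operatorname{Im}\xi$ large, Lemma 2.1(a) gives $g\le C|d\xi|^2$. Such points are at bounded Hilbert distance from the half-lines. Since $q^+$ is extreme, they also converge to $q^+$.

Finally, consider the half-strip between two consecutive half-lines. The map $[f]$ is open, so no nonconstant affine function of it has an interior maximum. Its image therefore lies in the closed convex hull of its boundary values and its limit values at infinity. By Lemma 6.1, the latter lie in $[V_n,V_{n+1}]$. So these half-strips converge to $q^+$ too.

### Step 3: the left part of the chart

Let $H=\{\operatorname{Re}\xi\le-2R\}$, and let $\Lambda$ be the set of limit values of $[f]$ as $\xi\to\infty$ in $H$. It is a connected subset of $\partial\Omega$ containing $q^\pm$. We show that it is a single point.

The horizontal half-line going left from $\xi\in H$ tends to $p$ and has flat length $|\zeta|\le1$. So $r\le1$ and $u\ge c$ on $H$. By (5.2), every point of $\Lambda$ is extreme.

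Next, $f$ has polynomial growth on $H$. Rescale the disc of radius $s=|\operatorname{Re}\xi|/2$ about $\xi$ to the unit disc, with coordinate $z'$. The coefficient of $b$ then has modulus at most $2s^3e^{-3s}\le1$. Hence $K<-\frac12$ wherever $g$ exceeds the metric $8|dz'|^2/(1-|z'|^2)^2$, which has curvature $-\frac12$. Ahlfors' maximum principle argument shows that $g$ never exceeds that metric. Thus
$$g\le32\,|d\xi|^2/(\operatorname{Re}\xi)^2\quad\text{on }H,$$
and the $g$-distance to a base point is $O(\log|\xi|)$. By (2.1) and (F1), $|\nabla df|_g\le C(|f|+|df|_g)$. So $|f|$ grows at most exponentially in $g$-distance, and $|f(\xi)|\le C|\xi|^\kappa$ on $H$ for some $\kappa$.

Suppose $\Lambda$ is not a point, and choose any number $n\ge2$ of points in $\Lambda\setminus\{q^\pm\}$. An extreme point lies in arbitrarily small caps. So there are linear forms $\alpha_1,\dots,\alpha_n$, each positive at one chosen point, whose caps $\{\alpha_i\ge0\}\cap\overline\Omega$ are pairwise disjoint and miss the compact set $[f](\partial H)\cup\{q^\pm\}$.

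By (2.1), $\Delta(\alpha_i\circ f)$ is a positive multiple of $\alpha_i\circ f$. So the functions $\max(\alpha_i\circ f,0)$, extended by zero outside $H$, are subharmonic on $\mathbb C$. They are nonconstant and have disjoint supports.

The subharmonic Denjoy–Carleman–Ahlfors theorem [H, Chapter 8] says that the maximum of $n\ge2$ nonconstant, nonnegative subharmonic functions with disjoint supports has order of growth at least $n/2$. Thus $n\le2\kappa$, which is false for large $n$.

Hence $\Lambda$ is the single point $q_j:=q^+=q^-$.

Any sequence tending to $p$ with bounded argument has a subsequence that either lies in one of the sectors of Step 1, or is covered by Step 2 or Step 3 for some $j$. Therefore $\partial_p\Omega=\bigcup_j(\Gamma_j\cup\{q_j\})$. If $\Sigma=\mathbb C$, this set is all of $\partial\Omega$, and the $m$ disjoint open arcs $\Gamma_j$ are separated by exactly $m$ points. ∎

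## 8. Proof of Theorem C

Put $c_n=\sup_{t\ge0}t^n/M(t)$. Let $\mathcal B$ be the Banach space of power series $\beta=\sum a_nz^n$ with $\|\beta\|=\sum c_n|a_n|<\infty$. Its elements are entire and satisfy $|\beta(z)|\le\|\beta\|M(|z|)$. Polynomials are dense in $\mathcal B$, and norm convergence implies locally uniform convergence.

For $z_0\in\mathbb C$, let $\mathcal O(z_0)$ be the set of $\beta\in\mathcal B$ with $\beta(z_0)\ne0$ and the following property: each of the six positive or negative trajectories from $z_0$ contains a point joined to a zero of $\beta$ by a path of flat length less than $1$. For each trajectory this is an open condition, by Hurwitz's theorem and continuous dependence.

We show that $\mathcal O(z_0)$ is dense. It suffices to treat one trajectory at a time, starting from a polynomial $\beta$ with $\beta(z_0)\ne0$. For small $\delta>0$ and $|\varepsilon|=\delta$, let $\gamma=\gamma_\varepsilon$ be the corresponding trajectory of $(1+\varepsilon z)\beta$. We claim that some $\gamma_\varepsilon$ hits a zero.

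Suppose none does. The singular flat metric of a nonzero polynomial is complete and CAT(0), so every $\gamma_\varepsilon$ tends to infinity. Put $n=\deg\beta+4$ and $\alpha=\arg(\gamma'/\gamma)$, and use the parameter $s=\int|\gamma'/\gamma|\,dt$. The argument of $(1+\varepsilon\gamma)\beta(\gamma)\gamma'^3$ is constant. Hence, uniformly in $\varepsilon$,
$$n\arg\gamma+3\alpha+\arg\varepsilon\equiv\text{const}+O(1/|\gamma|)\pmod{2\pi}, \tag{8.1}$$
$$\frac{d\alpha}{ds}=-\frac n3\sin\alpha+O(1/|\gamma|),\qquad\frac{d\log|\gamma|}{ds}=\cos\alpha.$$
So $\alpha$ tends to $0$ or $\pi$ modulo $2\pi$. Since $|\gamma|\to\infty$, the limit is $0$. By (8.1), $\arg\gamma_\varepsilon$ has a limit $\theta(\varepsilon)\in\mathbb R/2\pi\mathbb Z$.

For small $\kappa>0$ and sufficiently large $R_\kappa$, the open condition $|\alpha|<\kappa$, $|\gamma|>R_\kappa$ persists once it holds. From then on, $\arg\gamma$ stays within $O(\kappa)$ of its limit. So $\theta$ is continuous on the circle $|\varepsilon|=\delta$. But (8.1) gives $n\deg\theta+1=0$, which is impossible. This proves the claim, and $\mathcal O(z_0)$ is dense.

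By Baire's theorem, some $\beta$ with $\|\beta\|\le1$ lies in $\mathcal O(z_0)$ for every $z_0\in\mathbb Q+i\mathbb Q$. If its domain had an edge or a corner, Theorem A would give a summable ray. By Proposition 3.1, there would be a half-strip of positive width, foliated by parallel rays, on which $r\ge2$. This half-strip contains a point $z_0\in\mathbb Q+i\mathbb Q$, contradicting $\beta\in\mathcal O(z_0)$. ∎

## References

[ATW] T. K.-K. Au, L.-F. Tam, T. Y.-H. Wan, *Hopf differentials and the images of harmonic maps*, arXiv:math/0005276.

[BH1] Y. Benoist, D. Hulin, *Cubic differentials and finite volume convex projective surfaces*, Geom. Topol. 17 (2013), 595–620.

[BH2] Y. Benoist, D. Hulin, *Cubic differentials and hyperbolic convex sets*, J. Differential Geom. 98 (2014), 1–19.

[CR] P. Collin, H. Rosenberg, *Construction of harmonic diffeomorphisms and minimal graphs*, Ann. of Math. 172 (2010), 1879–1906.

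[DW] D. Dumas, M. Wolf, *Polynomial cubic differentials and convex polygons in the projective plane*, Geom. Funct. Anal. 25 (2015), 1734–1798.

[H] W. K. Hayman, *Subharmonic Functions*, Vol. 2, Academic Press, 1989.

[La] F. Labourie, *Flat projective structures on surfaces and cubic holomorphic differentials*, arXiv:math/0611250.

[LM] Q. Li, T. Mochizuki, *Complete solutions of Toda equations and cyclic Higgs bundles over non-compact surfaces*, arXiv:2010.05401.

[Lo1] J. Loftin, *Affine spheres and convex $\mathbb{RP}^n$-manifolds*, Amer. J. Math. 123 (2001), 255–274.

[Lo2] J. Loftin, *The compactification of the moduli space of convex $\mathbb{RP}^2$ surfaces, I*, J. Differential Geom. 68 (2004), 223–276.

[Lo3] J. Loftin, *Survey on affine spheres*, arXiv:0809.1186.

[N1] X. Nie, *Meromorphic cubic differentials and convex projective structures*, arXiv:1503.02608.

[N2] X. Nie, *Poles of cubic differentials and ends of convex $\mathbb{RP}^2$-surfaces*, arXiv:1806.06319.
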